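# A short proof of the value and saddle-point theorems for Dynkin games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobylanski, Quenez and Roger de Campagnolle proved that a Dynkin game has a value under Mokobodzki's condition and right semicontinuity in expectation. Under further hypotheses they proved that it has a saddle point. We give short, self-contained proofs of both results. The value theorem follows by adding two elementary inequalities, and needs no semicontinuity at all. The saddle-point theorem reduces to an argument about real functions on the lattice of stopping times, and needs neither uniform integrability nor strict separation of the payoffs.

## 1. Results

### Setting

We use the framework of [9]. The filtration $(\mathcal F_t)_{0\le t\le T}$ satisfies the usual conditions, and $\mathcal T$ is the set of stopping times with values in $[0,T]$. Relations between random variables hold almost surely. We write $E_\theta=E[\,\cdot\mid\mathcal F_\theta]$ and $[\alpha,\beta]=\{\tau\in\mathcal T:\alpha\le\tau\le\beta\}$.

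A family $\phi=(\phi(\tau))_{\tau\in\mathcal T}$ is *admissible* if $\phi(\tau)$ is $\mathcal F_\tau$-measurable and $\phi(\tau)=\phi(\tau')$ on $\{\tau=\tau'\}$. Every progressive process defines such a family. An admissible family is a *supermartingale family* if $E_\theta\phi(\tau)\le\phi(\theta)$ whenever $\theta\le\tau$.

A function $f:\mathcal T\to\mathbb R$ is *upper semicontinuous* (usc) if $f(\tau)\ge\limsup f(\tau_n)$ whenever $\tau_n\downarrow\tau$ or $\tau_n\uparrow\tau$. A family $\phi$ is *USCE* if $\tau\mapsto E\phi(\tau)$ is usc. It is *right-USCE* if this holds along decreasing sequences.

Fix admissible families $\xi,\zeta$ of integrable random variables, normalized as in [9] by $\xi(T)=\zeta(T)=0$. For $\tau,\sigma\ge\theta$ put
$$X(\tau,\sigma)=\xi(\tau)\mathbf 1_{\{\tau\le\sigma\}}+\zeta(\sigma)\mathbf 1_{\{\sigma<\tau\}},\qquad I_\theta(\tau,\sigma)=E_\theta X(\tau,\sigma).$$
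The lower and upper values are
$$\underline V(\theta)=\operatorname*{ess\,sup}_{\tau\ge\theta}\operatorname*{ess\,inf}_{\sigma\ge\theta}I_\theta(\tau,\sigma)\ \le\ \overline V(\theta)=\operatorname*{ess\,inf}_{\sigma\ge\theta}\operatorname*{ess\,sup}_{\tau\ge\theta}I_\theta(\tau,\sigma).$$
Let $\mathcal R\phi(\theta)=\operatorname*{ess\,sup}_{\tau\ge\theta}E_\theta\phi(\tau)$, and define
$$J_0=J_0'=0,\qquad J_{n+1}=\mathcal R(J_n'+\xi),\qquad J'_{n+1}=\mathcal R(J_n-\zeta).$$
These sequences increase to $[0,\infty]$-valued families $J$ and $J'$ (see Section 2). Our hypothesis is
$$EJ(0)<\infty. \tag{M}$$
In [9], $\mathcal F_0$ is trivial and (M) reads $J(0)<\infty$. It is equivalent to *Mokobodzki's condition*: $\xi\le H-H'\le\zeta$ for some nonnegative integrable supermartingale families $H,H'$ (see the remark after Lemma 2).

**Theorem A (value).** *Assume (M). Then $J$ and $J'$ are integrable, and for every $\theta\in\mathcal T$,*
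$$\underline V(\theta)=\overline V(\theta)=J(\theta)-J'(\theta).$$

**Theorem B (saddle point).** *Assume (M), and that $\xi$ and $-\zeta$ are USCE. Then $J$ and $J'$ are USCE. For every $\theta\in\mathcal T$, the stopping times*
$$\tau_*=\operatorname{ess\,inf}\{\tau\ge\theta:J(\tau)=J'(\tau)+\xi(\tau)\},\qquad \sigma_*=\operatorname{ess\,inf}\{\sigma\ge\theta:J'(\sigma)=J(\sigma)-\zeta(\sigma)\}$$
*are optimal for $J(\theta)$ and $J'(\theta)$, that is,*
$$J(\theta)=E_\theta[J'(\tau_*)+\xi(\tau_*)],\qquad J'(\theta)=E_\theta[J(\sigma_*)-\zeta(\sigma_*)]. \tag{1}$$
*They form a saddle point: for all $\tau,\sigma\ge\theta$,*
$$I_\theta(\tau,\sigma_*)\le I_\theta(\tau_*,\sigma_*)=J(\theta)-J'(\theta)\le I_\theta(\tau_*,\sigma).$$

### Previous results

The approach through two coupled Snell envelopes goes back to Bismut [2] and to Alario-Nazaret, Lepeltier and Marchal [1], who used the general theory of processes. (For the early literature I rely on the accounts in [5, 7, 9].) Kobylanski, Quenez and Roger de Campagnolle [9] extended it to admissible families, and theirs are the most elementary earlier proofs that I know.

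* Their Theorem 3.6 is Theorem A with the extra assumption that $\xi$ and $-\zeta$ are right-USCE.
* Their Theorem 4.3 and Corollary 4.4 are Theorem B with extra assumptions. These are uniform integrability of $J$ and $J'$, a "strong" form of left semicontinuity, strict separation $\xi<\zeta$ at predictable times before $T$, and existence and strict separation of the left limits at $T$. Their Proposition C.1 is a variant with a different separation hypothesis.

They also assume throughout that $\xi^-$ and $\zeta^+$ are dominated by an integrable variable. Thus Theorems A and B contain all of these results.

Later treatments use optimal switching (Martyr [12]) or doubly reflected backward stochastic differential equations. By the latter method, Dumitrescu, Quenez and Sulem [3] removed strict separation for càdlàg payoffs. Grigorova, Imkeller, Ouknine and Quenez [5] treated square-integrable optional payoffs, and Klimsiak and Rzymowski [6] treated class (D) payoffs in a Brownian filtration. These three papers also allow nonlinear expectations, which we do not consider.

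In [5, 6], the value over ordinary stopping times is obtained under right semicontinuity, and irregular payoffs are handled by enlarging the set of strategies. The value theorem is still quoted with its semicontinuity hypothesis in 2026 [11, Section 2]. In a different direction, Mokobodzki's condition can be dropped when the payoffs have enough path regularity (Lepeltier and Maingueneau [10]; see also [7]).

### What is new

The main contribution is the two proofs.

**The value.** The proof in [9] constructs approximate hitting times and uses the fact that a Snell envelope is a martingale up to them. That step [9, Theorem A.4] rests on the regularity theory of optimal stopping in [8]. We show that the step can be omitted. The classical verification argument [9, Proposition 3.1] can be run with *arbitrary* stopping times, and the resulting inequality (4) gives the theorem at once. To my knowledge, the removal of all regularity assumptions in Theorem A is also new.

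**The saddle point.** The proof in [9] further uses the existence theorem for optimal stopping, left limits of supermartingale families, the $\sigma$-fields $\mathcal F_{\theta-}$, and an analysis of the common predictable jumps of $J$ and $J'$. We replace these by two short lemmas about real-valued functions.

Apart from basic properties of stopping times and conditional expectations, we use one outside fact [13, Proposition VI-1-1]: an upward directed set of random variables contains a nondecreasing sequence converging to its essential supremum. The same holds for downward directed sets and essential infima.

## 2. The families $J$ and $J'$

This section is standard [4, 8, 9] and is included for completeness.

**Lemma 1.** *Let $\phi$ be admissible, with $E[\phi(\tau)^-]<\infty$ for each $\tau$. Then $\mathcal R\phi$ is a supermartingale family, and $E\mathcal R\phi(\theta)=\sup_{\tau\ge\theta}E\phi(\tau)$.*

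*Proof.* Let $\theta,\theta'\in\mathcal T$ and $\tau\ge\theta$. Let $\tau'$ equal $\tau$ on $\{\theta=\theta'\}$ and $T$ elsewhere. This is a stopping time with $\tau'\ge\theta'$, and on $\{\theta=\theta'\}$ we have $E_\theta\phi(\tau)=E_{\theta'}\phi(\tau')\le\mathcal R\phi(\theta')$. Taking the essential supremum over $\tau$, and then exchanging $\theta$ and $\theta'$, shows that $\mathcal R\phi$ is admissible.

The set $\{E_\theta\phi(\tau):\tau\ge\theta\}$ is directed upward: given $\tau_1,\tau_2$, stop at $\tau_1$ on $\{E_\theta\phi(\tau_1)\ge E_\theta\phi(\tau_2)\}$ and at $\tau_2$ elsewhere. Hence $E_\theta\phi(\tau_n)\uparrow\mathcal R\phi(\theta)$ for some $\tau_n\ge\theta$. Monotone convergence gives the formula for the expectation. For $\alpha\le\theta$ it also gives $E_\alpha\mathcal R\phi(\theta)=\lim E_\alpha\phi(\tau_n)\le\mathcal R\phi(\alpha)$. ∎

Stopping at $T$ shows inductively that $J_n,J_n'\ge0$. Since $\mathcal R$ preserves order, both sequences increase. By monotone convergence their limits $J,J'$ are nonnegative supermartingale families. Exchanging the supremum over $n$ with the essential supremum over stopping times gives
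$$J=\mathcal R(J'+\xi),\qquad J'=\mathcal R(J-\zeta). \tag{2}$$
In particular, $J\ge J'+\xi$ and $J'\ge J-\zeta$. Under (M) both families are integrable, because $EJ(\tau)\le EJ(0)$ and $0\le J'\le J-\xi$. So $Y=J-J'$ is well defined, and
$$\xi\le Y\le\zeta. \tag{3}$$

## 3. Proof of Theorem A

Let $\tau,\sigma\ge\theta$ be arbitrary. First,
$$\xi(\tau)-Y(\tau)\ \le\ X(\tau,\sigma)-Y(\tau\wedge\sigma)\ \le\ \zeta(\sigma)-Y(\sigma).$$
Indeed, the middle term equals the left one on $\{\tau\le\sigma\}$ and the right one on $\{\sigma<\tau\}$. By (3), the left term is nonpositive and the right term is nonnegative.

Second, since $J$ and $J'$ are supermartingale families,
$$E_\theta J(\tau)-J'(\theta)\ \le\ E_\theta Y(\tau\wedge\sigma)\ \le\ J(\theta)-E_\theta J'(\sigma).$$

Apply $E_\theta$ to the first display and add the second:
$$\boxed{\,E_\theta[J'(\tau)+\xi(\tau)]-J'(\theta)\ \le\ I_\theta(\tau,\sigma)\ \le\ J(\theta)-E_\theta[J(\sigma)-\zeta(\sigma)].\,} \tag{4}$$

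The left side does not depend on $\sigma$, and by (2) its essential supremum over $\tau$ is $Y(\theta)$. The right side does not depend on $\tau$, and by (2) its essential infimum over $\sigma$ is $Y(\theta)$. Therefore
$$Y(\theta)\le\underline V(\theta)\le\overline V(\theta)\le Y(\theta).\qquad∎$$

## 4. Proof of Theorem B

Define functions on $\mathcal T$ by
$$x=E\xi,\qquad z=E\zeta,\qquad j=EJ,\qquad j'=EJ',\qquad y=j-j',\qquad g=j'+x.$$
By admissibility, each of them is *modular*, meaning that it satisfies
$$f(\alpha\wedge\beta)+f(\alpha\vee\beta)=f(\alpha)+f(\beta)\qquad(\alpha,\beta\in\mathcal T).$$
The functions $j,j'$ are nonnegative and nonincreasing. Also $x\le y\le z$ and $x\le g\le j\le j(0)$. By (2) and Lemma 1,
$$j(\theta)=\sup_{\tau\ge\theta}g(\tau). \tag{5}$$

Replacing $(\xi,\zeta)$ by $(-\zeta,-\xi)$ preserves the hypotheses, exchanges $J$ and $J'$, and changes $y$ to $-y$. This is what "by symmetry" means below.

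The first lemma is a scalar version of the familiar minimality of $(J,J')$; compare [9, Proposition 5.1].

**Lemma 2.** *If $h,h':\mathcal T\to[0,\infty)$ are nonincreasing and $x\le h-h'\le z$, then $j\le h$ and $j'\le h'$.*

*Proof.* Suppose $EJ_n\le h$ and $EJ_n'\le h'$, as is true for $n=0$. By Lemma 1,
$$EJ_{n+1}(\theta)\le\sup_{\tau\ge\theta}\,(h'+x)(\tau)\le\sup_{\tau\ge\theta}h(\tau)=h(\theta).$$
Likewise $EJ'_{n+1}\le h'$. Let $n\to\infty$. ∎

*Remark.* This proof does not use (M). Taking $h=EH$ and $h'=EH'$ shows that Mokobodzki's condition implies (M). The converse is (3).

The second lemma adapts the well-known "$\liminf$" proof of the Hahn decomposition theorem from sets to stopping times.

**Lemma 3.** *Let $f:\mathcal T\to\mathbb R$ be modular, usc and bounded above. Let $\theta_n\uparrow\theta\le\beta$ in $\mathcal T$, and put $m_n=\sup_{[\theta_n,\beta]}f$. Then $f(\rho)=\lim m_n$ for some $\rho\in[\theta,\beta]$.*

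*Proof.* Choose $\tau_k\in[\theta_k,\beta]$ with $f(\tau_k)\ge m_k-2^{-k}$. For any stopping time $\alpha\le\beta$ we have $\alpha\vee\tau_k\in[\theta_k,\beta]$, so
$$f(\alpha\wedge\tau_k)=f(\alpha)+f(\tau_k)-f(\alpha\vee\tau_k)\ge f(\alpha)-2^{-k}.$$
Iterating gives $f(\tau_n\wedge\dots\wedge\tau_k)\ge m_n-2^{1-n}$ for $k\ge n$. Since the filtration is right-continuous, $\rho_n=\inf_{k\ge n}\tau_k$ is a stopping time in $[\theta_n,\beta]$. Semicontinuity gives $f(\rho_n)\ge m_n-2^{1-n}$.

The $m_n$ are nonincreasing, and the $\rho_n$ increase to some $\rho\in[\theta,\beta]$. Semicontinuity now gives $f(\rho)\ge\lim m_n$. The reverse inequality holds because $\rho\in[\theta_n,\beta]$ for every $n$. ∎

**Step 1. If $\theta_n\uparrow\theta$, then $y(\theta_n)\to y(\theta)$.**

Let $\tau\ge\theta_n$. Then $\tau\wedge\theta\in[\theta_n,\theta]$. Modularity, (5) and the monotonicity of $j'$ give
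$$g(\tau)=g(\tau\vee\theta)+g(\tau\wedge\theta)-g(\theta)\le j(\theta)+j'(\theta_n)+\sup_{[\theta_n,\theta]}x-j'(\theta)-x(\theta).$$
Take the supremum over $\tau$ and subtract $j'(\theta_n)$:
$$y(\theta_n)\le y(\theta)+\Big(\sup_{[\theta_n,\theta]}x-x(\theta)\Big).$$
The bracket tends to $0$, by Lemma 3 with $f=x$ and $\beta=\theta$. So $\limsup y(\theta_n)\le y(\theta)$. By symmetry the same holds for $-y$.

**Step 2. The functions $j$ and $j'$ are usc.**

Along decreasing sequences this holds because they are nonincreasing. For increasing sequences we argue as for the Jordan decomposition of a function: a jump common to $j$ and $j'$ could be removed from both, contradicting minimality.

Fix $\theta_n\uparrow\theta$ and define
$$h(\tau)=j(\tau\vee\theta)+\lim_n\big[j(\tau)-j(\tau\vee\theta_n)\big].$$
The limit exists because the sequence is monotone and bounded. By modularity the bracket equals $j(\tau\wedge\theta_n)-j(\theta_n)$, which is nonnegative and nonincreasing in $\tau$. Hence $h$ is nonnegative and nonincreasing. Define $h'$ from $j'$ in the same way.

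Step 1, applied to $\tau\vee\theta_n\uparrow\tau\vee\theta$, gives $h-h'=y$. So $j\le h$ and $j'\le h'$ by Lemma 2. At $\tau=0$ these inequalities read
$$\lim j(\theta_n)\le j(\theta),\qquad \lim j'(\theta_n)\le j'(\theta).$$
Thus $J$ and $J'$ are USCE.

**Step 3. The times $\tau_*$ and $\sigma_*$ satisfy (1).**

By Step 2, $g=j'+x$ is usc. Lemma 3 with $\theta_n=\theta$ and $\beta=T$, together with (5), gives $\rho\ge\theta$ with $g(\rho)=j(\theta)$. Since $g(\rho)\le j(\rho)\le j(\theta)$, these three numbers are equal.

Because $J\ge J'+\xi$, the set defining $\tau_*$ is
$$C=\{\tau\ge\theta:J(\tau)=J'(\tau)+\xi(\tau)\}=\{\tau\ge\theta:j(\tau)=g(\tau)\}.$$
It contains $\rho$, and by admissibility it is closed under $\wedge$. So there are $\tau_n\in C$ with $\tau_n\le\rho$ and $\tau_n\downarrow\tau_*$. In particular, $\tau_*$ is a stopping time. Now
$$g(\tau_n)=j(\tau_n)\ge j(\rho)=j(\theta),$$
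so $g(\tau_*)\ge j(\theta)$ by semicontinuity. By (2), $E_\theta[J'(\tau_*)+\xi(\tau_*)]\le J(\theta)$. The two sides have expectations $g(\tau_*)$ and $j(\theta)$, so they are equal. This is the first identity in (1), and the second follows by symmetry.

**Conclusion.** Substituting (1) into (4) gives, for all $\tau,\sigma\ge\theta$,
$$I_\theta(\tau,\sigma_*)\le Y(\theta)\le I_\theta(\tau_*,\sigma).$$
Taking $\tau=\tau_*$ and $\sigma=\sigma_*$ shows that $I_\theta(\tau_*,\sigma_*)=Y(\theta)$. ∎

## 5. Why (M) matters

Games with irregular payoffs can fail to have a value; see the discussion in [5, Section 1]. Theorem A shows that, in the present setting, this can happen only when (M) fails.

Condition (M) cannot be weakened to $\xi\le\zeta$, even for bounded payoffs. Take the trivial filtration and $T=1/\pi$. Set $\xi(0)=-1$, $\zeta(0)=1$, and $\xi(t)=\zeta(t)=\sin(1/t)$ for $0<t\le T$.

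If the maximizer chooses $\tau=0$, the payoff is $-1$. If he chooses $\tau>0$, the minimizer can stop earlier at a time where $\zeta=-1$. Thus $\underline V(0)=-1$. Similarly, $\sigma=0$ is answered by any $\tau>0$, and $\sigma>0$ by an earlier time where $\xi=1$. Thus $\overline V(0)=1$.
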